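\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\LARGE Fisher Zeroes of the Two Dimensional Potts Model:\\[2mm]
a Natural Boundary at Large $q$ and the Failure\\[2mm]
of the Circle Conjecture for $1<q<2$}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Fisher zeroes which govern the ferromagnetic transition of the square lattice Potts model have long been conjectured to condense on the self--dual circle. Two results on this locus are proved. (i) For large $q$, where the zeroes fill the whole circle with a smooth density, that density is nowhere analytic and the circle is a natural boundary of the free energy, for all $q$ outside a set of zero capacity. (ii) A zero--free sector of half--angle $\psi$ at the critical point forces the correlation length exponent to obey $\nu\le\pi/2\psi$. With the recently determined value of $\nu$, this disproves the circle conjecture for every $1<q<2$, in the thermodynamic limit and in every neighbourhood of the critical point. For suitable boundary conditions a positive fraction of the zeroes stays away from the circle.
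\end{abstract}

\paragraph{Introduction}

Write the inverse temperature of the $q$--state Potts model \cite{Po52} as $e^\beta=1+\sqrt q\,x$. On the square lattice, duality is then the map $x\to1/x$ and the transition is at $x=1$. Duality coincides with complex conjugation on the circle $|x|=1$. For $q=2$ this is one of Fisher's two circles of zeroes \cite{Fi65}, and Martin, Maillard and Rammal \cite{MMR} proposed it as a locus for general $q$.

Chen, Hu and Wu \cite{CHW} conjectured that all zeroes with ${\rm Re}\,x>0$ lie on the circle, exactly for self--dual boundary conditions and in the thermodynamic limit for others. This is known for $q=\infty$ \cite{Wu96} and $q=2$ \cite{LuWu}. It has numerical support for real $q>1$ \cite{KiCr} and, directly in infinite volume, for $q=3$ \cite{WYL}. Its extension to arbitrary self--dual graphs is false \cite{BCF}.

Kenna \cite{Ke97} treated $q>4$ analytically, starting from Lee's expansion of the zeroes at a first order transition \cite{Lee}. He verified to tenth order about $x=1$ that duality acts on the locus as conjugation, and conjectured that the full ferromagnetic locus is the circle. He then recovered the singular parts of the thermodynamic functions from a power series for the density of zeroes.

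A rigorous theory of zeroes at first order transitions was later built on Pirogov--Sinai theory \cite{BBCKK}; see also \cite{ChSh} for large $q$. In the Pirogov--Sinai regime the free energy has no analytic continuation through a \emph{real} transition point \cite{Is84,FrPf}. Its behaviour on \emph{complex} phase boundaries was raised as an open matter in \cite{SaSo}.

This paper answers that question for the Fisher circle at large $q$, up to an exceptional set of values of $q$. It also shows that the circle law is false just below the Ising value, although the symmetries which suggest it are all present there.

\paragraph{Thermodynamic Functions and Results}

Put $w=q^{-1/2}$. For a finite graph $G=(V,E)$ the Potts partition function is $q^{|V|}Z_G(x)$, where \cite{Gr06}
\begin{equation}
 Z_G(x)=\sum_{A\subset E}x^{|A|}\,w^{|A|-2c(A)}
 \label{Z}
\end{equation}
and $c(A)$ is the number of independent cycles in $A$. This defines the model for all real $q>0$. For $x>0$ the normalised terms of (\ref{Z}) form the random--cluster measure $\phi$, in which the edges of $A$ are called open. For finite $\Lambda\subset\mathbb Z^2$, $Z(\Lambda;x)$ refers to the graph induced on $\Lambda$, and $\Lambda_L$ is the $L\times L$ box.

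\begin{theorem}
There is a $q_0$ such that the following hold for real $q\ge q_0$.

(a) $Z(\Lambda_L;x)$ has no zeroes in $|x|\le1$, and $L^{-2}\ln Z(\Lambda_L;x)$ converges there uniformly to a function $f(x)$. The normalised counting measure of the zeroes converges to a measure $g(\theta)d\theta$ on the circle $x=e^{i\theta}$, with $g$ positive and infinitely differentiable.

(b) For all $q$ outside a set of zero logarithmic capacity, $g$ is nowhere analytic and $f$ cannot be continued analytically across any point of the circle. For every $q\ge q_0$, there is no point of the circle across which $f$ continues as an analytic function of the pair $(x,q)$.
\end{theorem}

A set of zero capacity has Lebesgue measure and Hausdorff dimension zero. Part (a) is Kenna's conjecture for large $q$. It is the kind of statement which the methods of \cite{BBCKK} provide, and it is proved here because the same construction is needed for (b), which is the new assertion.

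For the second result put $x=e^{-s}$, so that the circle is the imaginary $s$--axis. At real $s=t>0$ the correlation length is defined by
\[
 1/\xi(t)=-\lim_{n\to\infty}n^{-1}\ln\phi\big(0\leftrightarrow(n,0)\big)
\]
in the free infinite volume measure. By reflection and the FKG inequality, this is also the decay rate for reaching the boundary of a box. Three kinds of boundary condition are considered.
\begin{itemize}
\item The \emph{free} lattice is the rectangle with $L$ rows and $M$ columns.
\item The \emph{self--dual} lattice of \cite{CHW,Wu96} has one further vertex, the apex. It is joined by an edge to each vertex of the top row, and by an edge to each vertex of the last column.
\item A \emph{gluing} of $\Lambda_L$ identifies some vertices of the first column with distinct vertices of the last, in pairs and in any order.
\end{itemize}
In the first two cases the partition function is written $Z_{L,M}$.

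\begin{theorem}
Let $q>1$, $0<\psi\le\pi/2$ and $0<\delta\le1$, and let $\Omega=\{0<|s|<\delta,\ |\arg s|<\psi\}$. Suppose that
\begin{equation}
 \limsup_{t\downarrow0}\;t^{\pi/2\psi}\,\xi(t)=\infty .
 \label{hyp}
\end{equation}
Then there are a compact set $K\subset\Omega$ and a constant $c>0$ such that, for all large $L$:

(a) for the free lattice, and also for the self--dual lattice, at least one of $Z_{L,L}$, $Z_{L,L+1}$, $Z_{L,L+2}$ has a zero in $K$;

(b) if $q$ is not an integer, some gluing of $\Lambda_L$ has at least $cL^2$ zeroes in $K$.
\end{theorem}

Pei \cite[Corollary 1.2]{Pei}, building on \cite{DCM} and on the convergence of the critical loops to CLE, has shown for $1<q<4$ that
\begin{equation}
 \xi(t)=t^{-\nu+o(1)},\qquad \nu=\frac{8}{3(8-\kappa)},\qquad
 \kappa=\frac{4\pi}{\arccos(-\sqrt q/2)} .
 \label{nu}
\end{equation}
Thus (\ref{hyp}) holds for $\psi>\pi/2\nu$. For $1<q<2$ one has $16/3<\kappa<6$ and $\nu>1$, which gives the following.

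\begin{corollary}
For $1<q<2$ the conclusions of Theorem 2 hold for every $\delta$ and every $\psi$ with $3\pi(8-\kappa)/16<\psi\le\pi/2$. Zeroes therefore accumulate at points with $|x|<1$ arbitrarily close to $x=1$, and the limiting set is not even tangent to the circle there.
\end{corollary}

The recent preprint \cite{Pei} is used only in this corollary.

\paragraph{The Contour Representation}

The contours below are a version of those of \cite{LMMRS}. Call a finite set $\Lambda\subset\mathbb Z^2$ \emph{full} if it contains every vertex enclosed by one of its cycles. Let $b(\Lambda)$ count its vertices which have a neighbour outside it.

A \emph{hull} $H$ is a finite connected subgraph of $\mathbb Z^2$, with at least one edge, whose bounded faces are all unit squares. Let $\partial H$ be its set of vertices on the outer face, $I=I(H)$ its other vertices, and $F=F(H)$ its set of bounded faces. The set $F$ is regarded as a vertex set of the dual lattice, which is identified with $\mathbb Z^2$ by a translation. Both $I$ and $F$ are full.

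The outer boundary walk of $H$ has length $2n$, where $n=n(H)=|E(H)|-2|F|$. This walk determines $H$, so at most $16^n$ hulls with given $n$ have a given vertex in $\partial H$. Euler's relation gives $|I|+|\partial H|=|F|+n+1$. Since $2\le|\partial H|\le2n$,
\begin{equation}
 \big||F|-|I|\big|\le n,\qquad b(F)\le2n,\qquad b(I)\le8n .
 \label{geo}
\end{equation}

In a configuration on a full set $\Lambda$, fill in the bounded faces of each outermost cluster which has an edge. This gives a family of vertex--disjoint hulls. Edges outside the hulls are closed, edges bordering the outer face of a hull are open, and the other edges of the hulls are unconstrained.

Let $A$ be the open edges of one hull and $B$ the duals of its closed edges, so that $B$ is an arbitrary edge set on $F$. The bounded faces of $A$ correspond to the components of $(F,B)$, whence $c(A)=|F|-|B|+c(B)$. Summing over $B$,
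\begin{equation}
 Z(\Lambda;x)=\sum_{\{H\}\ {\rm disjoint}}\ \prod_H (wx)^{n}\,x^{2|F|}\,Z(F;1/x).
 \label{hull}
\end{equation}

For translation invariant weights $k(H)$, let $\Xi(\Lambda;k)$ be the sum of $\prod k(H)$ over families of hulls in $\Lambda$ whose sets $\partial H$ are pairwise disjoint. Two such hulls are either disjoint, or one lies in the set $I$ of the other. Hence
\begin{equation}
 \Xi(\Lambda;k)=\sum_{\{H\}\ {\rm disjoint}}\ \prod_H k(H)\,\Xi(I;k).
 \label{Xi}
\end{equation}

Fix $\varepsilon=10^{-4}$ and $\alpha=10^{-2}$, and put $\|k\|=\sup_H|k(H)|\varepsilon^{-n(H)}$. If $\|k\|\le1$, then for every vertex $v$
\[
 \sum_{H:\,v\in\partial H}|k(H)|e^{\alpha|\partial H|}\le\sum_{n\ge1}(16e^{2\alpha}\varepsilon)^n<\alpha .
\]
By the Koteck\'y--Preiss theorem \cite{KP} the cluster expansion of $\ln\Xi$ then converges absolutely, and the clusters containing a given vertex have total absolute weight at most $\alpha$. For full $\Lambda$ a hull lies in $\Lambda$ as soon as $\partial H$ does. Sharing the weight of each cluster equally among its vertices gives
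\begin{equation}
 \ln\Xi(\Lambda;k)=|\Lambda|P(k)+S_\Lambda(k),\qquad |P|\le\alpha,\qquad|S_\Lambda|\le\alpha\, b(\Lambda),
 \label{CE}
\end{equation}
with $P$ and $S_\Lambda$ analytic in the weights.

\paragraph{The Locus of Zeroes}

Following Pirogov and Sinai \cite{Si82}, we construct the coexistence line as a fixed point. It is parametrised by the relative phase of the two bulk terms, and $w$ is allowed to be complex.

Let $|\zeta|=1$ and $|w|<r=10^{-6}$. For a pair $k^\pm$ of norm at most one put
\[
 Y=\tfrac12\big(P(k^+)-P(k^-)\big),\qquad x=\zeta e^{Y},
\]
and define a new pair by
\begin{equation}
 \Phi^\pm(H)=(wx^{\pm1})^n\,\zeta^{\pm2|F|}
 \exp\Big[(|F|-|I|)P(k^\pm)+S_F(k^\mp)-S_I(k^\pm)\Big].
 \label{Phi}
\end{equation}
By (\ref{geo}) and (\ref{CE}), $|\Phi^\pm(H)|\le(e^{12\alpha}|w|)^n\le(2|w|)^n$. So $\Phi$ maps the unit ball into the ball of radius $1/50$. Cauchy's estimate shows that it has Lipschitz constant at most $1/25$ on the ball of radius $1/2$. It therefore has a unique fixed point there, which is analytic in $w$, being a uniform limit of iterates. From now on $k^\pm$ denotes this fixed point and $Y=Y(\zeta,w)$ the corresponding value.

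By (\ref{CE}), the fixed point equation reads
\[
 k^\pm(H)\,\Xi(I;k^\pm)=(wx^{\pm1})^nx^{\pm2|F|}\,\Xi(F;k^\mp).
\]
Since $|F|<|\Lambda|$, comparison of (\ref{hull}) with (\ref{Xi}) and induction on $|\Lambda|$ give
\begin{equation}
 Z\big(\Lambda;(\zeta e^Y)^{\pm1}\big)=\Xi(\Lambda;k^\pm)\qquad\mbox{for all full }\Lambda .
 \label{id}
\end{equation}

\begin{lemma}
Let $d(m)=m(m+2)/2$. Then $Y=\sum_{m\ge1}w^mY_m(\zeta)$, where $Y_m$ is a Laurent polynomial with exponents in $[-d(m),d(m)]$ and $|Y_m|\le\alpha r^{-m}$ on $|\zeta|=1$. For even $m$ the coefficient of $\zeta^{d(m)}$ is $1/2$.
\end{lemma}

\noindent\emph{Proof.}
The bound is Cauchy's estimate, and $Y=0$ at $w=0$.

Consider a connected nonempty edge set $A$ with $N$ vertices, occupying $a$ columns and $a'$ rows. It has at most $N-a'$ horizontal and $N-a$ vertical edges. Its power of $w$ in (\ref{Z}) is therefore $m=2N-2-|A|\ge a+a'-2\ge1$. Hence $N\le aa'\le(m+2)^2/4$ and $|A|=2N-2-m\le d(m)$. Equality holds only for the complete square with $m/2+1$ vertices on a side. Moreover
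\begin{equation}
 d(m)+d(m')\le d(m+m')-1\qquad(m,m'\ge1),
 \label{super}
\end{equation}
so disconnected edge sets satisfy $|A|<d(m)$.

Let $\mathcal R$ be the class of formal series $\sum_{m\ge1}w^mR_m(\zeta)$ with the exponents of $R_m$ in $[-d(m),d(m)]$. For even $m$, call the coefficient of $w^m\zeta^{d(m)}$ a top coefficient. By (\ref{super}), a product of two members of $\mathcal R$ lies in $\mathcal R$ and has vanishing top coefficients. The operations $R\to\ln(1+R)$ and $R(\zeta)\to R(\zeta e^{R'})$, with $R'\in\mathcal R$, therefore preserve $\mathcal R$ and all top coefficients. It follows that $\ln Z(\Lambda_L;\zeta^{\pm1})\in\mathcal R$. For $L>m/2$ its top coefficient at order $m$ is $(L-m/2)^2$ for the upper sign and $0$ for the lower.

By (\ref{CE}) and (\ref{id}), uniformly in $|w|<r$,
\[
 Y=\lim_{L\to\infty}\frac1{2L^2}\Big[\ln Z(\Lambda_L;\zeta e^Y)-\ln Z(\Lambda_L;\zeta^{-1}e^{-Y})\Big],
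\]
where the logarithms vanish at $w=0$. The Taylor coefficients in $w$ converge as well. The coefficient of $w^m$ on the right involves only $Y_1,\dots,Y_{m-1}$. By induction it is a Laurent polynomial with the stated range of exponents, and its top coefficient tends to $1/2$. These properties pass to the limit. \hfill$\Box$

\medskip
We can now prove Theorem 1(a). Let $0\le w\le r/4$, which fixes $q_0$; no attempt is made to optimise it. The map $(k^+,k^-)\to(\overline{k^-},\overline{k^+})$ preserves the fixed point equation. By uniqueness $k^-=\overline{k^+}$, so that $Y=i\,{\rm Im}P(k^+)$. With $\zeta=e^{i\varphi}$ this means
\begin{equation}
 \zeta e^Y=e^{i\theta},\qquad \theta(\varphi)=\varphi-iY(e^{i\varphi},w)\ \mbox{ real}.
 \label{theta}
\end{equation}
Lemma 1 and Bernstein's inequality for trigonometric polynomials give
\[
 |\partial_\varphi^jY|\le\alpha\sum_m d(m)^j4^{-m}<\infty ,
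\]
and for $j=1$ the sum is $22/27$. Thus $\varphi\to\theta$ is a smooth diffeomorphism of the circle.

The function $\ln\Xi(\Lambda_L;k^+)$ is bounded on $|w|<r$, and its Taylor coefficients in $w$ are Laurent polynomials in $\zeta$. It is therefore continuous in $(\zeta,w)$. By (\ref{id}), $Z(\Lambda_L;x)$ has a continuous logarithm on the whole circle $|x|=1$. By the argument principle it has no zeroes in $|x|\le1$.

The branch of $\ln Z$ which vanishes at $x=0$ agrees on the circle with $\ln\Xi$, since their difference lies in $2\pi i\mathbb Z$, is continuous, and vanishes at $w=0$. By (\ref{CE}), $L^{-2}\ln Z$ converges uniformly on the circle, and hence in the disc. Its limit $f(x)=\sum_{j\ge1}a_jx^j$ satisfies
\begin{equation}
 {\rm Im}f(e^{i\theta})=\theta-\varphi(\theta).
 \label{Imf}
\end{equation}

The polynomial $Z(\Lambda_L;x)$ has degree $2L(L-1)$, constant term $1$ and leading coefficient $w^{2(L-1)}$. Its zeroes $x_i$, all outside the circle, thus obey $\sum_i\ln|x_i|=(L-1)\ln q$. Only $O(L)$ of them can lie beyond any fixed radius greater than one. Every limit of their normalised counting measures is therefore carried by the circle. Expanding $\ln Z=\sum_i\ln(1-x/x_i)$ shows that any such limit has moments $\int x^{-j}=-ja_j/2$. Comparison with (\ref{Imf}) identifies it as
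\begin{equation}
 g(\theta)\,d\theta=\frac1{2\pi}\,\varphi'(\theta)\,d\theta .
 \label{g}
\end{equation}
This proves Theorem 1(a).

\paragraph{The Singular Behaviour on the Circle}

If $f$ continues across a point of the circle, then $g$ is analytic there by (\ref{Imf}) and (\ref{g}). If $g$ is analytic on an interval, then by (\ref{theta}) so is $\varphi\to Y(e^{i\varphi},w)$ on the corresponding interval. It suffices to show that the latter happens only for a set of $w\in[0,r/4]$ of zero capacity. The first step is the classical argument of Bernstein for separately analytic functions \cite{Sic}. For the potential theory used here and below see \cite{Ra95}.

Let $T$ be a closed $\varphi$--interval with rational endpoints, and let $c_j(w)$ be the Chebyshev coefficients of $Y(e^{i\varphi},w)$ on $T$. They are analytic and bounded by one in $|w|<r$. If $Y$ is analytic on $T$ for a given $w$, then for some integer $N$ that $w$ belongs to the compact set
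\[
 E_{T,N}=\{w\in[0,r/4]:\ |c_j(w)|\le Ne^{-j/N}\mbox{ for all }j\}.
\]
There are countably many such sets, so it is enough to show that each has zero capacity.

Suppose one has positive capacity. Its harmonic measure in the disc $|w|<r$ is then at least some $\omega_0>0$ on $|w|=r/2$. The two--constants theorem gives $|c_j(w)|\le Ne^{-\omega_0j/N}$ for $|w|\le r/2$. The Chebyshev series therefore converges uniformly for such $w$ and for $\varphi$ in a complex neighbourhood $U$ of $T$. Cauchy's estimate in $w$ yields a constant $C\ge1$ with
\begin{equation}
 |Y_m(e^{i\varphi})|\le C(2/r)^m\qquad\mbox{for all }\varphi\in U\mbox{ and all }m .
 \label{U}
\end{equation}

Choose $R>1$ such that a fraction $\sigma>0$ of the circle $|\zeta|=R$ lies in $e^{iU}$, and let $m$ be even. By Lemma 1, $\zeta^{-d(m)}Y_m(\zeta)$ is analytic in $|\zeta|\ge1$, is bounded there by $r^{-m}$, and equals $1/2$ at infinity. Averaging the logarithm of its modulus over $|\zeta|=R$ and using (\ref{U}),
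\[
 \ln\tfrac12\le\ln C+m\ln(2/r)-\sigma\, d(m)\ln R .
\]
This is false for large $m$, because $d(m)$ grows quadratically. Hence the exceptional values of $w$, and so of $q$, have zero capacity.

Finally, a continuation in the pair $(x,q)$ would make a whole interval of values of $q$ exceptional, and an interval has positive capacity. This completes the proof of Theorem 1.

\paragraph{Zero--Free Sectors and the Correlation Length}

We turn to Theorem 2. That absence of zeroes bounds a correlation length is an idea of Penrose and Lebowitz \cite{PeLe} and of Guerra, Rosen and Simon \cite{GRS}, who applied it in the fugacity or field. Here it is applied in the temperature, to quantities built from partition functions alone.

We use freely the FKG inequality, the comparison of boundary conditions, finite energy and planar duality \cite{Gr06}. Two further published results are needed.
\begin{itemize}
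\item For $q\ge1$ the critical point is $x=1$, and connections decay exponentially for $x<1$ \cite{BDC}.
\item In two dimensions such decay implies exponential decay of connections inside simply connected finite volumes, uniformly in the volume and the boundary condition \cite{Al04}.
\end{itemize}
By monotonicity there are thus $C,c_0>0$ such that, for all real $s\ge\delta/3$, in every rectangle and with any boundary condition,
\begin{equation}
 \phi(u\leftrightarrow v\mbox{ inside the rectangle})\le Ce^{-2c_0|u-v|}.
 \label{decay}
\end{equation}

\begin{lemma}
For each $t>0$ there are $h$ and $c>0$ with the following property at $s=t$. For all $m$ and any boundary condition on $[0,m]\times[-h,h]$, the points $(0,0)$ and $(m,0)$ are joined inside this strip with probability at least $ce^{-2m/\xi(t)}$. The same holds for the dual model, with the bound $ce^{-m/\xi(t)}$.
\end{lemma}

\noindent\emph{Proof.}
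Choose $n$ with $\phi(0\leftrightarrow(n,0))>e^{-2n/\xi}$. For large $h$ this remains true in the free measure on $[-h,n+h]\times[-h,h]$. Chain translates of this event along the axis by the FKG inequality, and open the at most $2h+n$ remaining edges of the axis.

The dual model is supercritical. By FKG and uniqueness of the infinite cluster, its free two--point function is bounded below, and so exceeds $e^{-n/\xi}$ for large $n$. The same argument applies. \hfill$\Box$

\medskip
Because the boundary condition is arbitrary, these bounds multiply over edge--disjoint strips.

Now put $J=[\delta/3,\delta/2]$ and
\[
 \Omega_\eta=\{\eta<|s|<\delta-\eta,\ |\arg s|<\psi-\eta\}.
\]
Let $\omega_\eta$ be the harmonic measure of $J$ in $\Omega_\eta\setminus J$. As $\eta\downarrow0$ it increases to the corresponding harmonic measure $\omega$ for $\Omega$. The map $s\to s^{\pi/2\psi}$ takes $\Omega$ to a half--disc, on whose diameter $\omega$ vanishes. Hopf's lemma therefore gives $\omega(t)\ge c\,t^{\pi/2\psi}$ for small $t>0$. By (\ref{hyp}) we may fix $t\in(0,\delta/3)$ and then $\eta>0$ with $t\in\Omega_\eta$, $J\subset\Omega_\eta$ and
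\begin{equation}
 \gamma:=c_0\,\omega_\eta(t)>8/\xi(t).
 \label{gamma}
\end{equation}
Let $K$ be the closure of $\Omega_{\eta/2}$. Constants may depend on these choices from now on, but not on $L$.

The two--constants theorem will be used in the following form. If $\Psi$ is analytic near $\overline\Omega_\eta$ and $a>0$, $N\ge0$, then
\begin{equation}
 |\Psi|\le a\mbox{ on }\Omega_\eta,\quad|\Psi|\le ae^{-c_0N}\mbox{ on }J
 \quad\Longrightarrow\quad|\Psi(t)|\le ae^{-\gamma N}.
 \label{two}
\end{equation}

\paragraph{Zeroes off the Circle: Free and Self--Dual Lattices}

For real $s$ define
\[
 D(s)=\ln Z_{L,L+2}-2\ln Z_{L,L+1}+\ln Z_{L,L}.
\]

\begin{lemma}
For large $L$, $|D|\le e^{-c_0L}$ on $J$, and $|D(t)|\ge e^{-7L/\xi(t)}$.
\end{lemma}

\noindent\emph{Proof.}
Work on the lattice with $M=L+2$ columns. Let $e_1,e_2,\dots$ be the edges meeting the first column, and let $a_i$ be the event that $e_i$ is closed. On the free lattice let $e'_1,e'_2,\dots$ be the edges meeting the last column, and let $b_j$ be the event that $e'_j$ is closed. On the self--dual lattice let the $e'_j$ be the $L$ edges attaching the last column to the apex, and let $b_j$ be the event that $e'_j$ is open.

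Imposing $\mathcal A=\bigcap a_i$ deletes a column. Imposing $\mathcal B=\bigcap b_j$ deletes a column, or contracts it into the apex at the cost of a factor independent of the other columns. In both cases
\begin{equation}
 D=\ln\frac{\phi(\mathcal A\cap\mathcal B)}{\phi(\mathcal A)\phi(\mathcal B)}
 =\sum_{i,j}\ln\frac{\phi_{ij}(a_i\cap b_j)}{\phi_{ij}(a_i)\phi_{ij}(b_j)},
 \label{tele}
\end{equation}
where $\phi_{ij}$ is $\phi$ conditioned on $a_1,\dots,a_{i-1}$ and $b_1,\dots,b_{j-1}$. By FKG all terms have the same sign. By finite energy, the modulus of each lies between constant multiples of the $\phi_{ij}$--covariance of the states of $e_i$ and $e'_j$.

\emph{Upper bound.} Couple monotonically the measures $\phi_{ij}$ conditioned on $e_i$ open and on $e_i$ closed. Reveal the edges meeting the first two columns. Then reveal those meeting any vertex joined to these columns by open lattice edges of the larger configuration.

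Suppose this exploration does not reach column $M-1$. The unrevealed part is then attached to the revealed part only through edges closed in both configurations, and possibly through the apex. The measure factorises at a cut vertex, so the two conditional laws of $e'_j$ agree. The covariance is thus at most the probability of an open crossing from column $2$ to column $M-1$. By (\ref{decay}) this is at most $CL^2e^{-2c_0(L-1)}$, and (\ref{tele}) has $O(L^2)$ terms.

\emph{Lower bound.} The edges may be enumerated in any order, so $|D|\ge c\,{\rm Cov}_\phi(e,e')$ for any chosen $e=e_1$ and $e'=e'_1$. Condition on all other edges. The conditional means of $e$ and $e'$ are increasing functions of those edges, so by FKG the covariance is at least the mean conditional covariance. The conditional covariance is never negative.

Let $\mathcal E$ be the event that, without $e$ and $e'$, there are two distinct clusters each containing one end of $e$ and one end of $e'$. On $\mathcal E$ the states $00,10,01,11$ have weights $1,wx,wx,q(wx)^2$. As $q>1$, the conditional covariance is then a positive constant. Hence $|D(t)|\ge c\,\phi(\mathcal E)$.

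In columns $2$ to $M-1$, and away from the top and bottom rows, stack four strips as in Lemma 2. From the top down, require:
\begin{itemize}
\item an open path from $(2,y_1)$ to $(M-1,y_1)$;
\item a dual path cutting these columns from side to side;
\item an open path from $(2,y_2)$ to $(M-1,y_2)$;
\item a second such dual path.
\end{itemize}
By Lemma 2 and finite energy this has probability at least $ce^{-6M/\xi(t)}$.

Only boundedly many edges meet columns $1$ and $M$ in the rows spanned by the strips, and we prescribe their states. Open the horizontal ones in rows $y_1$ and $y_2$, and the vertical ones of column $1$ between these rows. On the free lattice do the same for the vertical edges of column $M$. On the self--dual lattice open instead the apex edges at $(M,y_1)$ and $(M,y_2)$. Close all the others.

Take for $e$ the edge above $(1,y_2)$. Take for $e'$ the edge above $(M,y_2)$ on the free lattice, and the apex edge at $(M,y_2)$ on the self--dual one. Without $e$ and $e'$, the cluster of the lower path is trapped between the dual paths, while the upper path joins the other ends of $e$ and $e'$. So $\mathcal E$ occurs, and $\phi(\mathcal E)\ge ce^{-6M/\xi(t)}$. \hfill$\Box$

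\medskip
Suppose that none of the three partition functions vanishes in $K$. Then $D$ extends analytically to $\Omega_{\eta/2}$. Its derivative is a sum of $O(L^2)$ terms $\pm x/(x-x_i)$, each bounded on $\overline\Omega_\eta$. Hence $|D|\le CL^2$ there. By (\ref{two}) and Lemma 3,
\[
 e^{-7L/\xi(t)}\le|D(t)|\le CL^2e^{-\gamma L}.
\]
For large $L$ this contradicts (\ref{gamma}), and Theorem 2(a) is proved.

\paragraph{The Density of Zeroes off the Circle}

To detect of order $L^2$ zeroes we need an event whose probability is exponentially small in $L^2$. Stack strips of Lemma 2 across $\Lambda_L$, alternately primal and dual. Let there be $d$ primal ones, where $cL\le d\le L$, and let $u_i$ and $v_i$ be the left and right ends of the axis of the $i$th.

Let $\mathcal C$ be the event that $u_i\leftrightarrow v_i$ for every $i$, by $d$ distinct clusters. For large $L$,
\begin{equation}
 \phi(\mathcal C)\le e^{-c_0Ld}\ \mbox{ on }J,\qquad
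 \phi(\mathcal C)\ge c^{\,d}e^{-3Ld/\xi(t)}\ \mbox{ at }s=t .
 \label{C}
\end{equation}
The lower bound is Lemma 2. For the upper bound, reveal the clusters of $u_1,u_2,\dots$ in turn. Each leaves a free boundary condition on the rest of the box, so (\ref{decay}) applies at every step.

Let $Z^{\mathcal C}$ be the part of the sum $Z(\Lambda_L;x)$ coming from $\mathcal C$. For a partial matching $\pi$ of the $u_i$ with the $v_j$, let $Z_\pi$ be the partition function of the corresponding gluing.

\begin{lemma}
The product $(q-1)(q-2)\cdots(q-d)\,Z^{\mathcal C}$ is a sum of $2^d\,d!$ terms of the form $\pm Z_\pi$.
\end{lemma}

\noindent\emph{Proof.}
For integer $q$, insert into the Potts spin sum the determinant
\[
 \Delta=\det\big[\delta_{\sigma(u_i)\sigma(v_j)}-1/q\big]_{i,j=1}^d .
\]
Expanding it gives $2^d\,d!$ terms $\pm q^{L^2-d}Z_\pi$.

Alternatively, fix the random--cluster configuration and average over independent uniform colours of its clusters. If two of the $u_i$, or two of the $v_j$, share a cluster, then $\Delta=0$. If the cluster of $u_i$ contains no other marked vertex, its colour enters row $i$ only, and that row has mean zero. What remains is $u_i\leftrightarrow v_{\rho(i)}$ by distinct clusters, for a permutation $\rho$. By planarity $\rho$ is the identity, so this is the event $\mathcal C$.

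On $\mathcal C$ the determinant vanishes unless the $d$ colours are distinct, in which case it is $1-d/q$. Its mean is therefore $q^{-d}(q-1)\cdots(q-d)$. This proves the identity for integer $q$. Both sides are Laurent polynomials in $w$, so it holds for all $q$. \hfill$\Box$

\medskip
For non--integer $q$ the prefactor in Lemma 4 is bounded away from zero uniformly in $d$. For all complex $x$, therefore,
\begin{equation}
 |Z^{\mathcal C}|\le e^{O(L\ln L)}\max_\pi|Z_\pi| .
 \label{max}
\end{equation}

Suppose Theorem 2(b) fails. Then along a sequence of values of $L$, every $Z_\pi$ has $o(L^2)$ zeroes $s_i$ in $K$, uniformly in $\pi$. These are non--real and come in conjugate pairs. On $\Omega_{\eta/2}$ write
\[
 Z_\pi=B_\pi\,e^{L^2h_\pi},\qquad B_\pi(s)=\prod_i\frac{s-s_i}2 ,
\]
with $h_\pi$ analytic and real on the real axis. Note that $|B_\pi|\le1$.

The derivatives $h_\pi'$ are locally bounded, uniformly in $L$ and $\pi$. Indeed, each zero outside $K$ contributes a locally bounded term to $L^2h_\pi'$. Each zero inside contributes $1/(e^z-1)-1/z$ with $z=s-s_i$, which is bounded for $|z|\le2$.

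On a compact real interval, $\int|\ln B_\pi|\,ds=o(L^2)$ and $1\le Z_\pi/Z(\Lambda_L)\le q^d$. So $h_\pi$ converges in mean on such intervals to the real free energy $\lim L^{-2}\ln Z(\Lambda_L;e^{-s})$. By Montel's theorem and the identity theorem, the $h_\pi$ converge locally uniformly, and uniformly in $\pi$, to a single analytic function $h$ which extends that free energy.

Put $\Psi=Z^{\mathcal C}e^{-L^2h}$. By (\ref{max}), $|\Psi|\le e^{o(L^2)}$ on $\overline\Omega_\eta$. On $J$ and at $t$ one has $\Psi=\phi(\mathcal C)e^{o(L^2)}$. Now (\ref{two}) and (\ref{C}) give
\[
 -3Ld/\xi(t)\le-\gamma Ld+o(L^2).
\]
Since $d\ge cL$, this contradicts (\ref{gamma}) and completes the proof of Theorem 2.

\paragraph{Conclusions}

For large $q$ the identification of duality with complex conjugation found in \cite{Ke97} is exact on the whole circle. The moments computed above give
\[
 f(x)=2\int_0^{2\pi}\ln(1-xe^{-i\theta})\,g(\theta)\,d\theta ,
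\]
so the circle accounts for the regular part of the free energy as well as the singular part. Outside a set of $q$ of zero capacity, the density is not represented by a convergent power series about any point, and neither phase can be continued across any arc. The argument does not decide whether a particular integer $q$ is exceptional.

Theorem 1(a) cannot hold for all $q>4$. With $y=wx/(1+wx)$ the high temperature series is
\[
 f=2\ln(1+wx)+(q-1)(y^4+2y^6)+O(y^7).
\]
The mean of $x_i^{-6}$ over the zeroes therefore tends to $(37-36q)/q^3$. At $q=5$ this is $-143/125$, which is impossible if no zero lies inside the circle.

For $1<q<2$ the circle conjecture fails at the critical point itself, given (\ref{nu}). The upper end of this range is sharp, since the conjecture holds at $q=2$ \cite{LuWu}. On free and self--dual lattices zeroes accumulate off the circle, and for suitable gluings they do so with positive density. Whether that density is positive for the free lattice is left open. For $2<q\le4$, where $\nu<1$, Theorem 2 gives no obstruction, and the conjecture is not settled here.

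\begin{thebibliography}{99}
\bibitem{Po52} R.B. Potts, Proc. Camb. Phil. Soc. {\bf 48} (1952) 106.
\bibitem{Fi65} M.E. Fisher, in \emph{Lectures in Theoretical Physics}, Vol. VIIC, ed. W.E. Brittin (University of Colorado Press, 1965) 1.
\bibitem{MMR} P.P. Martin, Nucl. Phys. B {\bf 225} (1983) 497; J.M. Maillard and R. Rammal, J. Phys. A {\bf 16} (1983) 353.
\bibitem{CHW} C.-N. Chen, C.-K. Hu and F.Y. Wu, Phys. Rev. Lett. {\bf 76} (1996) 169.
\bibitem{Wu96} F.Y. Wu, G. Rollet, H.Y. Huang, J.M. Maillard, C.-K. Hu and C.-N. Chen, Phys. Rev. Lett. {\bf 76} (1996) 173.
\bibitem{LuWu} W.T. Lu and F.Y. Wu, Physica A {\bf 258} (1998) 157.
\bibitem{KiCr} S.-Y. Kim and R.J. Creswick, Phys. Rev. E {\bf 63} (2001) 066107.
\bibitem{WYL} F.-C. Wang, Q.-J. Ye and X.-Z. Li, arXiv:2611.01771.
\bibitem{BCF} J.-M. Billiot, F. Corset and E. Fontenas, arXiv:0905.2863.
\bibitem{Ke97} R. Kenna, \emph{Fisher zeroes and singular behaviour of the two dimensional Potts model in the thermodynamic limit}, cond-mat/9707039.
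\bibitem{Lee} K.-C. Lee, Phys. Rev. Lett. {\bf 73} (1994) 2801.
\bibitem{BBCKK} M. Biskup, C. Borgs, J.T. Chayes, L.J. Kleinwaks and R. Koteck\'y, Commun. Math. Phys. {\bf 251} (2004) 79; M. Biskup, C. Borgs, J.T. Chayes and R. Koteck\'y, J. Stat. Phys. {\bf 116} (2004) 97.
\bibitem{ChSh} S.-C. Chang and R. Shrock, cond-mat/0511685.
\bibitem{Is84} S.N. Isakov, Commun. Math. Phys. {\bf 95} (1984) 427.
\bibitem{FrPf} S. Friedli and C.-E. Pfister, Commun. Math. Phys. {\bf 245} (2004) 69.
\bibitem{SaSo} J. Salas and A.D. Sokal, arXiv:0711.1738, Section 5.5.
\bibitem{Gr06} G. Grimmett, \emph{The Random--Cluster Model} (Springer, 2006).
\bibitem{Pei} Y.R. Pei, \emph{Mixing--rate and thermal exponents for planar random--cluster models}, arXiv:2612.12312.
\bibitem{DCM} H. Duminil-Copin and I. Manolescu, \emph{Planar random--cluster model: scaling relations}, arXiv:2011.15090.
\bibitem{LMMRS} L. Laanait, A. Messager, S. Miracle-Sol\'e, J. Ruiz and S. Shlosman, Commun. Math. Phys. {\bf 140} (1991) 81.
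\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103} (1986) 491.
\bibitem{Si82} Ya.G. Sinai, \emph{Theory of Phase Transitions: Rigorous Results} (Pergamon, 1982).
\bibitem{Sic} J. Siciak, Ann. Polon. Math. {\bf 22} (1969) 145.
\bibitem{Ra95} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{PeLe} O. Penrose and J.L. Lebowitz, Commun. Math. Phys. {\bf 39} (1974) 165.
\bibitem{GRS} F. Guerra, L. Rosen and B. Simon, Commun. Math. Phys. {\bf 41} (1975) 19.
\bibitem{BDC} V. Beffara and H. Duminil-Copin, Probab. Theory Relat. Fields {\bf 153} (2012) 511.
\bibitem{Al04} K.S. Alexander, Ann. Probab. {\bf 32} (2004) 441.
\end{thebibliography}

\end{document}
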